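\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Khr}{\operatorname{Kh}^{\rm red}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HFh}{\widehat{\operatorname{HF}}}
\newcommand{\ep}{\epsilon}

\title[A K\"unneth inequality for Conway spheres]{Curves in the pillowcase, the geometry of numbers, and a K\"unneth inequality for Conway spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a knot split by a Conway sphere into two tangles, we show that the rank of its reduced mod $2$ Khovanov homology is at least $25/27$ times the product of the ranks of two knots obtained by closing up the tangles with rational tangles. The two closures do not depend on the gluing. In particular, tangles lying in disjoint balls contribute multiplicatively to Khovanov homology. The same inequality holds for the Heegaard Floer homology of a rational homology sphere split along a torus, with Dehn fillings in place of closures. Both results come from a systolic inequality for pairs of curve systems on a torus, in which the constant $25/27$ is optimal.
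\end{abstract}

\maketitle

\section{Introduction}

This article takes up a problem raised by Hedden, Herald, Hogancamp, and Kirk \cite{HHHK}, concerning what a $2$-stranded tangle decomposition
\[(S^3,K)=(D^3,T_1)\cup_{(S^2,4)}(D^3,T_2)\]
says about the Khovanov homology of the knot $K$. They associated to a tangle a twisted complex in the Fukaya category of the pillowcase, and observed that it is represented by immersed curves with local systems. After their Corollary 1.3 they suggested that these curves might yield inequalities among the ranks of the Khovanov homologies of links related by replacing tangles.

Write $\FF$ for the field with two elements and $r(L)=\dim_\FF\Khr(L;\FF)$. When a sphere meets a knot in two points, the K\"unneth formula gives $r(K_1\#K_2)=r(K_1)r(K_2)$. When it meets the knot in four points there are infinitely many gluings, and no upper bound of this kind can hold, as $2$-bridge knots show. Our main result is that the lower bound survives, for every gluing, with a small universal loss. A {\em rational closure} of a tangle is its union with a rational tangle.

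\begin{theorem}\label{thm:main}
Suppose a Conway sphere splits a knot $K$ into tangles $T_1$ and $T_2$. Let $K_i$ minimize $r$ among the rational closures of $T_i$ which are knots. Then
\[ r(K)\ \ge\ \tfrac{25}{27}\,r(K_1)\,r(K_2)=\tfrac{25}{27}\,r(K_1\#K_2).\]
\end{theorem}

\noindent Nothing is assumed about the sphere or the tangles, so the theorem can be applied repeatedly.

\begin{corollary}\label{cor:pieces}
Let $k$ disjoint Conway spheres cut $(S^3,K)$ into $k+1$ pieces. The boundary spheres of the pieces can be filled with rational tangles to give knots $K_0,\dots,K_k$ with
\[r(K)\ge\left(\tfrac{25}{27}\right)^{k}r(K_0)\cdots r(K_k).\]
\end{corollary}

For a tangle $T$ without closed components, let $m(T)$ be the least value of $r$ on the knots which contain $T$.

\begin{corollary}\label{cor:balls}
If a knot $K$ contains tangles $T_1,\dots,T_k$ in disjoint balls, then
\[r(K)\ge\left(\tfrac{25}{27}\right)^{k-1}m(T_1)\cdots m(T_k).\]
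In particular, if none of the $T_i$ embeds in the unknot, then $r(K)\ge 3\cdot(25/9)^{k-1}$.
\end{corollary}

A suitable connected sum contains all the $T_i$ and has rank exactly $\prod m(T_i)$. The corollary therefore determines the least rank of a knot containing the given tangles to within $8$ percent for each tangle after the first.

This should be compared with a theorem of Krebes \cite{Krebes}: the greatest common divisor $g(T)$ of the determinants of the rational closures of $T$ divides the determinant of every link containing $T$. The bound this gives on $r$ is trivial when $g(T)=1$, whereas $m(T)=1$ only if $T$ embeds in the unknot, by Kronheimer and Mrowka's theorem \cite{KM}. An easy case of our argument also gives a version of Krebes' bound which remembers the other side of the sphere.

\begin{proposition}\label{prop:pinch}
Let $K$ be a knot containing a tangle $T$, and let $K_0$ be obtained by replacing $T$ with the rational tangle having the same Conway fraction. Then $K_0$ is a knot, and $r(K)\ge g(T)\,r(K_0)$.
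\end{proposition}

Next, we compare with Heegaard Floer theory, where tori play the role of Conway spheres. Hedden and Levine \cite{HL} and Eftekhary \cite{Eft} proved non-triviality results for splices, and Hedden and Levine raised the problem of bounding the rank of a splice from below by a product of ranks. Hanselman, Rasmussen, and Watson \cite{HRW} used immersed curves to prove a bound with one factor: pinching one side of the torus to a solid torus does not raise the rank. Proposition \ref{prop:pinch} is the Khovanov analogue of their result. We obtain a bound with all the factors. In it the fillings are chosen to minimize rank, rather than being prescribed by the gluing.

\begin{theorem}\label{thm:HF}
Let $R$ be $\QQ$ or $\FF$, and let $k$ disjoint tori cut an $R$-homology sphere $Y$ into $k+1$ pieces. The pieces have Dehn fillings $Y_0,\dots,Y_k$ which are $R$-homology spheres and satisfy
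\[\dim_\FF\HFh(Y)\ \ge\ \left(\tfrac{25}{27}\right)^{k}\prod_{i=0}^k\dim_\FF\HFh(Y_i).\]
\end{theorem}

The common source of Theorems \ref{thm:main} and \ref{thm:HF} is Theorem \ref{crossing}. It says that two systems of curves on a torus must cross at least $\frac{25}{27}mm'$ times if the first meets every essential simple closed curve at least $m$ times and the second at least $m'$ times. Each system is allowed one exceptional homology class mod $2$, provided that the two classes differ. These exceptions are forced on us, since they correspond to the closures which are not knots, and they are the reason for the constant. To apply the theorem to tangles we use the curves of Kotelskiy, Watson, and Zibrowius \cite{KWZ}, which agree with the invariant of \cite{HHHK} by \cite{KWZagree}, together with their classification in \cite{KWZlin}.

Some limits of these results should be stated. They concern total ranks over $\FF$, and they do not address \cite[Question 1.4]{HHHK} on the spectral sequence to instanton homology. Moreover, while $25/27$ is optimal for systems of curves, we do not know whether it is optimal for knots or for $3$-manifolds.

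\begin{question}
Is there a tangle decomposition with $r(K)<r(K_1)r(K_2)$, in the notation of Theorem \ref{thm:main}?
\end{question}

\noindent{\bf Organization:} Section \ref{sec:torus} attaches a seminorm to a system of curves on a torus, and bounds crossing numbers in terms of it. Section \ref{sec:lattice} proves Theorem \ref{crossing}, with one calculation deferred to Appendix \ref{app}. Section \ref{sec:curves} recalls the immersed curve invariants, and Section \ref{sec:closures} compares the seminorm of a tangle with the ranks of its closures. The results above are proved in Section \ref{sec:main}. Section \ref{sec:example} exhibits the extremal configuration.

\section{Curves on the torus, seminorms and circulations}\label{sec:torus}

Let $\Sigma$ be a closed oriented torus, put $\Lambda=H_1(\Sigma;\ZZ)$ and $\Lambda_\RR=H_1(\Sigma;\RR)$, and let $\langle\ ,\ \rangle$ be the intersection form. A {\em multicurve} is a generically immersed closed $1$-manifold. We regard a multicurve $G$ as a graph, whose vertices are its double points together with one point on each component having no double points. Two multicurves are {\em transverse} if they cross transversally and away from all vertices.

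For $x\in\Lambda$, let $N_G(x)$ be the least number of points in which $G$ meets a transverse oriented multicurve of class $x$. Norms of this type go back to Schrijver's work on graphs on the torus \cite{Sch}. The next two lemmas are known (see also Cossarini and Dehornoy \cite{CD}), and we include the short proofs.

\begin{lemma}\label{norm}
If $x$ is primitive, then $N_G(x)$ is attained by a simple closed curve. The function $N_G$ extends to a seminorm on $\Lambda_\RR$.
\end{lemma}

\begin{proof}
Smoothing the double points of an oriented multicurve according to its orientation changes neither its class nor its intersections with $G$. So the minimum is attained by an embedded multicurve. If $x$ is primitive, an embedded multicurve of class $kx$ has at least $|k|$ components of class $\pm x$. This gives the first claim, and also $N_G(kx)\ge|k|N_G(x)$. Taking unions shows that $N_G$ is subadditive. Hence it is homogeneous, and it extends to $\Lambda\otimes\QQ$ and then by continuity to $\Lambda_\RR$.
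\end{proof}

A {\em circulation} on $G$ is a real cellular $1$-cycle $\phi$. We write $|\phi(e)|$ for the absolute value of its coefficient on the edge $e$.

\begin{lemma}\label{circ}
Suppose $v\in\Lambda_\RR$ satisfies $|\langle v,x\rangle|\le N_G(x)$ for all $x\in\Lambda$. Then $v$ is the class of a circulation $\phi$ on $G$ with $|\phi(e)|\le1$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $\widetilde G$ be the preimage of $G$ in the universal cover. For $z,z'\notin\widetilde G$, let $d(z,z')$ be the least number of times that a generic path from $z$ to $z'$ crosses $\widetilde G$. This is a $\Lambda$-invariant pseudometric, and $d(z,z+x)\ge N_G(x)$. Fix $z_0\notin\widetilde G$ and set
\[u(z)=\inf_{x\in\Lambda}\big(\langle v,x\rangle+d(z_0+x,z)\big).\]
Each term is at least $-d(z_0,z)$, so $u$ is finite. It satisfies $|u(z)-u(z')|\le d(z,z')$ and $u(z+x)=u(z)+\langle v,x\rangle$. In particular $u$ is constant on each complementary region of $\widetilde G$.

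For an oriented edge $e$, let $\phi(e)$ be the value of $u$ on the left of a lift of $e$ minus its value on the right. This does not depend on the lift, and $|\phi(e)|\le 1$. The jumps of $u$ around a vertex sum to zero, so $\phi$ is a cycle. Its intersection number with a loop of class $x$ is, up to a universal sign, the change $\langle v,x\rangle$ in $u$ along a lift of the loop. Hence $\phi$ or $-\phi$ has class $v$.
\end{proof}

Two circulations can be made to share the edges of $G$ by passing to their half sum and half difference. This device comes from the theory of two-commodity flows \cite{Sak}.

\begin{proposition}\label{two}
Let $G$ and $G'$ be transverse multicurves. If $v,w\in\Lambda_\RR$ satisfy $|\langle v,\cdot\rangle|\le N_G$ and $|\langle w,\cdot\rangle|\le N_G$, then
\[\#(G\cap G')\ \ge\ N_{G'}\Big(\frac{v+w}2\Big)+N_{G'}\Big(\frac{v-w}2\Big).\]
\end{proposition}

\begin{proof}
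Let $n_e=\#(e\cap G')$. Any circulation $\chi$ on $G$ can be written as $\sum_jt_jC_j$, where $t_j>0$ and the $C_j$ are circuits which traverse each of their edges in the direction of $\chi$. Therefore
\[\sum_en_e|\chi(e)|=\sum_jt_j\,\#(C_j\cap G')\ge\sum_jt_jN_{G'}([C_j])\ge N_{G'}([\chi]).\]
Let $\phi$ and $\psi$ be the circulations given by Lemma \ref{circ} for $v$ and $w$, and apply this to $\chi_\pm=\frac12(\phi\pm\psi)$. Since $|\chi_+(e)|+|\chi_-(e)|=\max(|\phi(e)|,|\psi(e)|)\le1$, the sum of the two inequalities is the claim.
\end{proof}

\section{Some calculations in the geometry of numbers}\label{sec:lattice}

We now choose $v$ and $w$. Given a non-zero class $\alpha\in\Lambda/2\Lambda$, call $x\in\Lambda$ {\em $\alpha$-odd} if $\langle x,\alpha\rangle$ is odd, that is, if $x$ is congruent to neither $0$ nor $\alpha$.

\begin{lemma}\label{basis}
Let $N$ be a seminorm on $\Lambda_\RR$, some positive multiple of which is integer valued on $\Lambda$. Suppose that $N(x)\ge1$ for all $\alpha$-odd $x$. Then there are a basis $b,c$ of $\Lambda$ with $b+c\equiv\alpha$, and linear forms $f,g$, such that
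\begin{equation}\label{forms}
|f|,|g|\le N,\qquad f(b)=g(c)=1,\qquad |f(c)|,|g(b)|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ minimize $N$ among the $\alpha$-odd vectors. It is primitive. By the Hahn--Banach theorem there is a linear form $f$ with $f(b)=1$ and $|f|\le N/N(b)\le N$. Extend $b$ to a basis $b,c$. After replacing $c$ by $c+b$ if necessary, $c$ is $\alpha$-odd, and so $b+c\equiv\alpha$. After adding an even multiple of $b$ to $c$, we also have $|f(c)|\le1$. Now choose $g$ with $g(c)=1$ and $|g|\le N/N(c)\le N$. By the choice of $b$, we have $|g(b)|\le N(b)/N(c)\le1$.
\end{proof}

The conclusion of the lemma is preserved by exchanging $(b,f)$ with $(c,g)$, and by replacing $(c,g)$ with $(-c,-g)$. It also implies that
\begin{equation}\label{diag}
N(xb+yc)\ge\big|\,|x|-|y|\,\big|.
\end{equation}
The constant enters through the following estimate, which is verified in Appendix \ref{app}.

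\begin{lemma}\label{estimate}
Let $N'$ be a seminorm with $N'(c)\ge1$ and $N'(b+c)\ge1$. If $0\le\sigma\le\frac12$ and $0\le\tau\le1$, then
\[N'(\sigma b-\tau c)+N'\big((1-\sigma)b+(1-\tau)c\big)\ \ge\ \tfrac{25}{27}.\]
\end{lemma}

\begin{theorem}\label{crossing}
Let $G$ and $G'$ be transverse multicurves on a torus and let $m,m'>0$. Assume one of the following.
\begin{enumerate}
\item There are distinct non-zero classes $\alpha,\alpha'\in\Lambda/2\Lambda$ such that $N_G(x)\ge m$ for all primitive $x\not\equiv\alpha$, and $N_{G'}(x)\ge m'$ for all primitive $x\not\equiv\alpha'$.
\item There are primitive vectors $\lambda\ne\pm\lambda'$ such that $N_G(x)\ge m$ for all primitive $x\ne\pm\lambda$, and $N_{G'}(x)\ge m'$ for all primitive $x\ne\pm\lambda'$.
\end{enumerate}
Then $\#(G\cap G')\ge\frac{25}{27}\,mm'$.
\end{theorem}

\begin{proof}
Put $N=N_G/m$ and $N'=N_{G'}/m'$. In case (2), let $\alpha$ be the class of $\lambda$. In both cases $N\ge1$ on the $\alpha$-odd vectors, so Lemma \ref{basis} applies. For any $b,c,f,g$ as in that lemma, set
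\[\sigma=\frac{1+f(c)}2,\qquad\tau=\frac{1+g(b)}2.\]
Both numbers lie in $[0,1]$. A linear form $h$ equals $\pm\langle h(c)b-h(b)c,\,\cdot\,\rangle$. Hence, up to sign, $\frac12(f+g)$ is represented by the vector $\sigma b-\tau c$, and $\frac12(f-g)$ by $(1-\sigma)b+(1-\tau)c$. Proposition \ref{two}, applied to the vectors representing $mf$ and $mg$, gives
\[\#(G\cap G')\ge mm'\Big(N'(\sigma b-\tau c)+N'\big((1-\sigma)b+(1-\tau)c\big)\Big).\]
It remains to arrange the hypotheses of Lemma \ref{estimate}.

In case (1), the class $\alpha'$ is that of $b$ or of $c$. By exchanging $(b,f)$ with $(c,g)$ we may assume that $\alpha'\equiv b$. By changing the sign of $(c,g)$ we may assume that $f(c)\le0$, so that $\sigma\le\frac12$. Neither $c$ nor $b+c$ is congruent to $\alpha'$, and the lemma applies.

In case (2), if $\lambda\not\equiv\lambda'$ then (1) holds with the classes of $\lambda$ and $\lambda'$. If $N(\lambda)\ge1$, then (1) holds with the class of $\lambda'$ for $G'$ and any other non-zero class for $G$. So suppose that $\lambda\equiv\lambda'\equiv\alpha$ and $N(\lambda)<1$. By Equation (\ref{diag}) we have $\lambda=\pm b\pm c$, and after changing signs, $\lambda=b+c$. Then $2\sigma=f(b+c)\le N(\lambda)<1$. Finally $c\ne\pm\lambda'$ because $c\not\equiv\alpha$, and $b+c=\lambda\ne\pm\lambda'$. The lemma applies again.
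\end{proof}

\section{Immersed curves in the pillowcase and the torus}\label{sec:curves}

In this section we state the results that we take from the literature. All homology groups have coefficients in $\FF$.

The invariants below are collections of immersed curves with local systems on a punctured surface. We treat a curve with a local system of rank $k$ as $k$ parallel curves. With this convention, let $i(\gamma,\gamma')$ denote the least number of intersection points of two collections, taken up to homotopy in the punctured surface. Their Lagrangian Floer homology satisfies
\begin{equation}\label{floer}
\dim\HF(\gamma,\gamma')\ge i(\gamma,\gamma'),
\end{equation}
with equality unless a component of $\gamma$ and a component of $\gamma'$ are homotopic to multiples of the same closed curve. See \cite[Theorem 5.25]{KWZ} and \cite{HRW}. We use this only when at least one of the collections is compact.

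\subsection{Tangles}
The pillowcase is the quotient of the torus $\Sigma=\RR^2/(2\ZZ)^2$ by $z\mapsto-z$. Let $P^*$ be the complement of the image of $\ZZ^2$, and identify $\Lambda$ with $\ZZ^2$ by letting $x$ correspond to translation by $2x$. We identify a Conway sphere, minus its four tangle ends, with $P^*$, so that the end carrying the base point is the image of the origin. The ends are thus labelled by $\Lambda/2\Lambda$.

For a primitive $s\in\Lambda$, the lines $\{z\mid\langle z,s\rangle=k\}$ with $k$ odd project to a single arc $a_s$, and those with $k$ even project to a second arc. Let $Q_s$ be the rational tangle whose strands are parallel to these two arcs. If $T$ is a tangle on either side of the sphere, write $T(s)$ for the link obtained by placing $Q_s$ on the other side.

If $T$ has no closed components, let $\alpha_T\in\Lambda/2\Lambda$ label the end which $T$ joins to the origin. Since $\alpha_{Q_s}\equiv s$, the closure $T(s)$ is a knot exactly when $s\not\equiv\alpha_T$. Likewise, the union of two tangles without closed components is a knot exactly when $\alpha_{T_1}\ne\alpha_{T_2}$.

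\begin{theorem}[Kotelskiy--Watson--Zibrowius]\label{KWZthm}
A tangle $T$ on either side of the Conway sphere determines a finite collection $\gamma_T$ of closed curves with local systems in $P^*$, with the following properties.
\begin{enumerate}
\item \cite[Theorem 1.9, Example 6.6]{KWZ} For tangles on opposite sides, $2\,r(T_1\cup T_2)=\dim\HF(\gamma_{T_1},\gamma_{T_2})$. For rational closures, $r(T(s))=\dim\HF(a_s,\gamma_T)$.
\item \cite[Theorem 1.2]{KWZlin} Every component of $\gamma_T$ is a rational or a special curve. In particular, after a homotopy, its lift to $\RR^2\setminus\ZZ^2$ is a periodic graph over a line of rational slope, as $C^1$-close to that line as we wish.
\end{enumerate}
\end{theorem}

By (2), the lift of the $j$th component has period $2w_j$ for some non-zero $w_j\in\ZZ^2$. Its preimage in $\Sigma$ therefore consists of two closed curves, of classes $\pm w_j$. Define a seminorm by
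\[N_T(x)=\sum_j|\langle w_j,x\rangle|.\]

\subsection{Manifolds with torus boundary}

\begin{theorem}[Hanselman--Rasmussen--Watson \cite{HRW}]\label{HRWthm}
A compact, connected, oriented $3$-manifold $M$ with torus boundary determines a finite collection $\gamma_M$ of closed curves with local systems in the once-punctured boundary. The class of each curve lies in the kernel of $H_1(\partial M;\ZZ)\to H_1(M;\ZZ)$. For a solid torus, $\gamma_M$ is the meridian. For a gluing $Y=M_1\cup M_2$,
\[\dim\HFh(Y)=\dim\HF(\gamma_{M_1},\gamma_{M_2}),\]
where the punctured tori are identified by a diffeomorphism which acts on slopes as the gluing map does.
\end{theorem}

\section{Closures of a tangle}\label{sec:closures}

We need to bound $N_T$ from below by the ranks of closures. For most slopes this is a direct count, as in \cite[Section 2]{KLMWZ}.

\begin{lemma}\label{generic}
If the primitive vector $s$ is parallel to none of the $w_j$, then $r(T(s))\le N_T(s)$.
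\end{lemma}

\begin{proof}
By Theorem \ref{KWZthm}(2), we may assume that $\langle\cdot,s\rangle$ is strictly monotone along the lift of each component. Over one period of the $j$th component it changes by $2\langle w_j,s\rangle$, so it passes through $|\langle w_j,s\rangle|$ odd integers. Thus $\gamma_T$ meets $a_s$ in $N_T(s)$ points. Equality holds in (\ref{floer}), since $a_s$ is an arc, and Theorem \ref{KWZthm}(1) completes the proof.
\end{proof}

The excluded slopes cannot be ignored, since they may be the ones where $N_T$ is smallest. The inequality can fail there: for $T=Q_s$ the closure $T(s)$ is the two-component unlink, while $N_T(s)=0$. We show that it does not fail when the closure is a knot. The proof studies growth in a twist family, as in Watson's work \cite{Wat}, using the base point homotopies of Hedden and Ni \cite{HN} and Batson and Seed \cite{BS}.

\begin{proposition}\label{knotslope}
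If $T(s)$ is a knot, then $r(T(s))\le N_T(s)$.
\end{proposition}

\begin{proof}
Choose a diagram of $T(s)$ in which $Q_s$ appears as two crossingless arcs in a disk, and choose points $p$ and $q$ on these arcs. Let $(C,d)$ be the reduced Khovanov complex of the diagram. For a point $a$ of the diagram, let $X_a$ be the chain map which places a dot at $a$.

Let $Q_{s'}$ be the other crossingless tangle in the disk. Then $Q_{s'+ns}$ is a twist region with $n$ crossings. Its complex is homotopy equivalent to one with a single copy of $Q_{s'}$ at one end of a string of $n$ copies of $Q_s$, in which each map between consecutive copies of $Q_s$ is the sum of the dots on the two arcs \cite[Section 6.2]{Kh}, \cite{BN}. Hence an exact triangle relates $\Khr(T(s'+ns))$, $\Khr(T(s'))$, and the homology of
\[C\otimes\FF[y]/(y^n)\quad\text{with differential}\quad d_q=d+y(X_p+X_q).\]

We claim that this complex does not change, up to isomorphism, when $q$ moves along the knot. Suppose $q$ passes through a crossing to a point $q'$. Let $h:C\to C$ be the saddle map from the $1$-resolution to the $0$-resolution of this crossing, extended by zero on the $0$-resolution. Then $h$ commutes with all the $X_a$, and
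\[h^2=0,\qquad dh+hd=X_q+X_{q'},\qquad (X_q+X_{q'})h=0.\]
For the second identity, note that $h$ commutes with the saddles at the other crossings. Its composite with the saddle at the same crossing is a tube, which neck cutting turns into the sum of the dots on the two arcs of the resolution. In either resolution, $q$ lies on one of these arcs and $q'$ on the other. The third identity holds because the two dots lie on the same component of the saddle.

It follows that $hdh=0$, and therefore
\[(1+yh)\,d_q\,(1+yh)=d+y(X_q+X_{q'})+y(X_p+X_q)=d_{q'}.\]
Since $(1+yh)^2=1$, the claim is proved.

As $T(s)$ is a knot, we can move $q$ to $p$, and $d_p=d$. So the homology of the complex has dimension $n\,r(T(s))$, and the exact triangle gives
\[n\,r(T(s))\le r(T(s'+ns))+r(T(s')).\]
For large $n$ the vector $s'+ns$ is parallel to no $w_j$, so Lemma \ref{generic} gives $r(T(s'+ns))\le N_T(s')+nN_T(s)$. Divide by $n$ and let $n\to\infty$.
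\end{proof}

\section{Main results}\label{sec:main}

\subsection{Conway spheres}
Let $K=T_1\cup T_2$ be a knot. Place $\gamma_{T_1}$ and $\gamma_{T_2}$ in general position in $P^*$, with the least possible number of intersection points. Let $G\subset\Sigma$ consist of one of the two lifts of each component of $\gamma_{T_1}$, and let $G'$ be the full preimage of $\gamma_{T_2}$. Each point of $\gamma_{T_1}\cap\gamma_{T_2}$ has exactly one preimage on $G$, and this preimage lies on $G'$. By Equation (\ref{floer}) and Theorem \ref{KWZthm}(1),
\begin{equation}\label{lift}
\#(G\cap G')\le2\,r(K).
\end{equation}
Since geometric intersection numbers in $\Sigma$ are at least the absolute values of algebraic ones,
\begin{equation}\label{homol}
N_G\ge N_{T_1}\qquad\text{and}\qquad N_{G'}\ge2N_{T_2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $K$ is a knot, neither tangle has a closed component, and $\alpha_{T_1}\ne\alpha_{T_2}$. If $s$ is primitive and $s\not\equiv\alpha_{T_i}$, then $T_i(s)$ is a knot, and Proposition \ref{knotslope} gives $N_{T_i}(s)\ge r(K_i)$. By (\ref{homol}), hypothesis (1) of Theorem \ref{crossing} holds with $m=r(K_1)$ and $m'=2\,r(K_2)$. Its conclusion and (\ref{lift}) give the theorem.
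\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pieces}]
Apply Theorem \ref{thm:main} to one of the spheres. Each of the other spheres is a Conway sphere for one of the two resulting knots. Now use induction on $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
The case $k=1$ is the definition of $m$. In general, apply Theorem \ref{thm:main} to the boundary of the last ball. One resulting knot contains $T_k$, and the other contains $T_1,\dots,T_{k-1}$ in disjoint balls, so the inequality follows by induction. For the last statement, $r$ is odd on knots and equals $1$ only on the unknot \cite{KM}, so each $m(T_i)\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pinch}]
Write $K=T_1\cup T_2$ with $T_1=T$. There is a vector $v\in\Lambda$ with $\det T(s)=|\langle v,s\rangle|$ for all primitive $s$ \cite{Conway,Krebes}. The determinant is odd exactly for knots, so $v\equiv\alpha_T$. Write $v=g(T)s_0$ with $s_0$ primitive. The rational tangle with the same fraction as $T$ is $Q_{s_0}$, so $K_0=T_2(s_0)$. This is a knot, since $s_0\equiv\alpha_{T_1}\ne\alpha_{T_2}$.

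The rank $r$ is at least the determinant, so Lemma \ref{generic} gives $|\langle v,s\rangle|\le N_T(s)$ for all but finitely many primitive $s$. By homogeneity and continuity, $|\langle v,\cdot\rangle|\le N_T\le N_G$. Apply Proposition \ref{two} with $w=v$. Together with (\ref{lift}), (\ref{homol}), and Proposition \ref{knotslope}, it yields
\[2\,r(K)\ge N_{G'}(v)\ge2\,g(T)\,N_{T_2}(s_0)\ge2\,g(T)\,r(K_0).\qedhere\]
\end{proof}

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{thm:HF}]
By induction, as for Corollary \ref{cor:pieces}, it suffices to treat one torus. So let $Y=M_1\cup_\Sigma M_2$. By Poincar\'e duality, the kernel $L_i$ of $H_1(\Sigma;R)\to H_1(M_i;R)$ is a line. The Mayer--Vietoris sequence gives
\[H_1(\Sigma;R)\cong H_1(M_1;R)\oplus H_1(M_2;R).\]
Hence $L_1\ne L_2$, and the Dehn filling $M_i(s)$ is an $R$-homology sphere exactly when $s\notin L_i$. Let $m_i>0$ be the least dimension of $\HFh$ among these fillings.

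Let $G_1$ and $G_2$ be transverse representatives of $\gamma_{M_1}$ and $\gamma_{M_2}$ in the punctured torus, with the least possible number of intersection points. Then $\#(G_1\cap G_2)\le\dim\HFh(Y)$ by Theorem \ref{HRWthm} and (\ref{floer}).

Suppose $s$ is primitive and $s\notin L_i$. Then $M_i(s)$ is a rational homology sphere, so no non-zero multiple of $s$ dies in $H_1(M_i;\ZZ)$. Thus no component of $\gamma_{M_i}$ is homotopic to a multiple of the simple closed curve $\ell_s$ of class $s$, and
\[\dim\HFh(M_i(s))=i(\gamma_{M_i},\ell_s).\]
By Lemma \ref{norm}, the number $N_{G_i}(s)$, computed in the closed torus, is attained by a simple closed curve. We may assume that this curve misses the puncture. In the once-punctured torus, every simple closed curve of class $s$ is isotopic to $\ell_s$. Therefore
\[N_{G_i}(s)\ge i(\gamma_{M_i},\ell_s)\ge m_i.\]
So hypothesis (1) of Theorem \ref{crossing} holds if $R=\FF$, and hypothesis (2) holds if $R=\QQ$. We conclude that $\dim\HFh(Y)\ge\frac{25}{27}m_1m_2$.
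\end{proof}

\section{Calculation of the extremal example}\label{sec:example}

We show that the constant in Theorem \ref{crossing} cannot be improved, under either hypothesis. Take $\Lambda=\ZZ^2$, $u=(3,-1)$, and $u'=(3,4)$, so that $\langle u,u'\rangle=15$. Let $G$ consist of one straight closed curve of class $u$ and two of class $u'$. Let $G'$ consist of two of class $u$ and one of class $u'$. Choose parallel curves to be disjoint. Then
\[\#(G\cap G')=15\,(1\cdot1+2\cdot2)=75.\]
With $z=y-x$, the seminorms are
\begin{align*}
N_G(x,y)&=|x+3y|+2|4x-3y|=\max\big(|9x-3y|,\,|9y-7x|\big),\\
N_{G'}(x,y)&=2|x+3y|+|4x-3y|=\max\big(|9x+3z|,\,|9z+7x|\big).
\end{align*}
On integer vectors, the first is at least $9$ whenever $|x|\ne|y|$, and $N_G(1,-1)=16$. So $N_G\ge9$ on all primitive vectors other than $\pm(1,1)$. In the same way, $N_{G'}\ge9$ on all primitive vectors other than $\pm(1,0)$. Both hypotheses of Theorem \ref{crossing} hold with $m=m'=9$, and
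\[75=\tfrac{25}{27}\cdot9\cdot9.\]
We do not know whether this pair of seminorms can be approached, up to scale, by those of tangles or of manifolds with torus boundary.

\appendix

\section{Lemma \ref{estimate}}\label{app}

By continuity we may assume that $0<\sigma<\frac12$ and $0<\tau<1$. Put
\[p=\sigma b-\tau c,\qquad q=(1-\sigma)b+(1-\tau)c,\qquad\ep=1-2\sigma,\qquad D=\sigma+\tau\ep,\]
and let $S=N'(p)+N'(q)$. Direct expansion gives
\[Dc=-(1-\sigma)p+\sigma q,\qquad D(b+c)=(\sigma-\tau)p+(\sigma+\tau)q.\]
The hypotheses on $N'$ therefore imply
\begin{align*}
D&\le(1-\sigma)N'(p)+\sigma N'(q),\\
D&\le|\sigma-\tau|\,N'(p)+(\sigma+\tau)N'(q).
\end{align*}
Let $\mu=\min(\sigma,\tau)$. Multiply the first inequality by $2\mu$ and the second by $\ep$, and add. The coefficients of $N'(p)$ and $N'(q)$ become equal, and we obtain
\[(2\mu+\ep)D\le\big(2\mu\sigma+\ep(\sigma+\tau)\big)S.\]
If $\tau\ge\sigma$, this reads $D\le DS$, so $S\ge1$. If $\tau<\sigma$, it reads
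\[S\ge\frac{(\ep+2\tau)(\sigma+\tau\ep)}{\tau+\sigma\ep}=1-\delta,\qquad\text{where}\quad\delta=\frac{2\tau\ep(\sigma-\tau)}{\tau+\sigma\ep}.\]
The inequality of arithmetic and geometric means gives
\[(\tau+\sigma\ep)^2\ge4\tau\sigma\ep,\qquad\tau(\sigma-\tau)^2\le\tfrac4{27}\sigma^3,\qquad\sigma^2\ep\le\tfrac1{27},\]
the last because $\sigma+\sigma+\ep=1$. Hence
\[\delta^2\le\frac\ep\sigma\,\tau(\sigma-\tau)^2\le\frac4{27}\,\sigma^2\ep\le\Big(\frac2{27}\Big)^2,\]
and so $S\ge\frac{25}{27}$. \qed

\end{document}
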